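\documentclass[reqno,11pt,a4paper]{amsart}

\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\V}{\mathcal{V}_\omega}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Kcal}{\mathcal{K}}
\newcommand{\Wcal}{\mathcal{W}}
\newcommand{\Xcal}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}
\newcommand{\term}[1]{\textbf{#1}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}

\title[Nonexistence of Selection Principles for the Transport Equation]{Nonexistence of Selection Principles for the\\ Transport Equation Beyond the Osgood Condition}
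\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that no selection principle restores well-posedness of the transport equation with rough divergence-free vector fields. Fix a modulus of continuity and a nonconstant bounded datum. A weak solution can be assigned to every field with this modulus, measurably and without knowledge of the future of the field, if and only if the modulus satisfies Osgood's condition. Consequently every causal approximation scheme fails for some H\"older field, and no Borel admissibility criterion that is local in time gives both existence and uniqueness. We also exhibit a symmetrizable hyperbolic system that has no Borel solution semigroup with finite speed of propagation.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the selection problem for the transport equation
\begin{equation}\label{TE}
\partial_t\rho+\Div(\rho b)=0,\qquad \Div b=0,\qquad \rho(0)=\bar\rho
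\end{equation}
on $[0,T]\times\T^d$. The problem may be phrased as follows.

\medskip
\noindent{\em Fix a bounded datum $\bar\rho$. Weak solutions of \eqref{TE} exist for every continuous divergence-free field $b$, but they need not be unique. Is there a rule, such as the limit of a regularization or an admissibility condition, which singles out one of them for every $b$?}
\medskip

If $b$ has Sobolev or $BV$ regularity in space, the chain rule for the divergence holds for the space-time field $(1,b)$. Every bounded solution is then \term{renormalized}, meaning that $\beta(\rho)$ solves \eqref{TE} with datum $\beta(\bar\rho)$ for all continuous $\beta$, and uniqueness follows \cite{DL,A04}. For rougher fields uniqueness is lost \cite{Aiz,Dep}, and Crippa, Gusev, Spirito and Wiedemann \cite{CGSW} showed that the chain rule can fail with an essentially arbitrary defect. We prove that nothing can take its place.

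A \term{modulus} is a continuous, increasing, concave function $\omega:[0,\infty)\to[0,\infty)$ vanishing only at $0$. Let $\V$ be the set of divergence-free fields $b:[0,T]\times\T^d\to\R^d$ with
\begin{equation}\label{class}
|b|\le1,\qquad |b(t,x)-b(s,y)|\le\omega(|t-s|+|x-y|).
\end{equation}
It is compact in the uniform topology. A \term{selection} is a map $S$, defined on a subset of $\V$, such that $S(b)$ is a weak solution of \eqref{TE}. It is \term{non-anticipating} if, for all $b,b'$ in its domain and all $t$,
\begin{equation}\label{causal}
b=b'\ \text{ on }[0,t]\qquad\Longrightarrow\qquad S(b)=S(b')\ \text{ on }[0,t].
\end{equation}
It is \term{measurable} if its graph is Borel or, more generally, analytic (see Section~\ref{prelim}). We impose nothing else. In particular we ask for no stability, no semigroup property, no energy inequality and no uniform bound. Our main result is the following.

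\begin{theorem}\label{main}
Let $d\ge2$ and $T>0$, let $\bar\rho\in L^\infty(\T^d)$ be nonconstant, and let $\omega$ be a modulus. A measurable non-anticipating selection defined on all of $\V$ exists if and only if
\begin{equation}\label{osgood}
\int_0^1\frac{dr}{\omega(r)}=\infty .
\end{equation}
If \eqref{osgood} fails, there is a Cantor set $\Fcal\subset\V$ with the following properties.
\begin{itemize}
\item[i)] The domain of any measurable non-anticipating selection meets $\Fcal$ in a meager subset of $\Fcal$.
\item[ii)] Every $b\in\Fcal$ is locally Lipschitz outside a fixed Cantor set of times of measure zero, and has at least two renormalized solutions with datum $\bar\rho$.
\end{itemize}
\end{theorem}

\begin{remark}
Taking $\omega(r)=r\log^2(1/r)$ near $0$, the fields in $\Fcal$ belong to $C^\alpha$ for every $\alpha<1$. Note that meagerness is understood relative to $\Fcal$, which is a very thin subset of $\V$.
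\end{remark}

\begin{remark}
Randomization does not help. Suppose that to each $b$ we assign, measurably, a probability measure on the weak solutions with $|\rho|\le\|\bar\rho\|_\infty$, and that \eqref{causal} holds in law. Since \eqref{TE} is linear, the barycenters form a measurable non-anticipating selection.
\end{remark}

Theorem~\ref{main} excludes both standard ways of selecting a solution. In the next two statements \eqref{osgood} fails and $\Fcal$ is as above. By a \term{causal scheme} we mean any sequence of maps $S_n$ from $\V$ to the distributions on $(0,T)\times\T^d$ with two properties. First, $b\mapsto\langle S_n(b),\varphi\rangle$ is Borel for each test function $\varphi$. Second, there are numbers $h_n\to0$ such that $b=b'$ on $[0,t]$ implies $S_n(b)=S_n(b')$ on $(0,t-h_n)$.

\begin{corollary}\label{schemes}
For every causal scheme, the set of $b\in\Fcal$ for which $S_n(b)$ converges in distributions to a weak solution of \eqref{TE} is meager in $\Fcal$.
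\end{corollary}

This covers vanishing diffusivity and hyperdiffusivity along any sequence, mollification of the field by any compactly supported kernel, time-stepping numerical methods, and expectations of stochastic perturbations. The parameters may be adapted to the past of the field. One may also pass to a subsequence, or to convex combinations of $S_n,S_{n+1},\dots$, chosen independently of $b$. By Baire's theorem, a single field defeats all the schemes in any countable list.

\begin{corollary}\label{criteria}
Suppose that for each $t\in(0,T]$ certain pairs $(b,\rho)$, consisting of a field and a weak solution on $[0,t]$, are declared admissible. Assume that the restriction of an admissible pair to a shorter interval $[0,s]$ is admissible, and that the admissible pairs on $[0,T]$ form an analytic set. If each $b\in\Fcal$ has at most one admissible solution on each $[0,t]$, then a generic $b\in\Fcal$ has no admissible solution on $[0,T]$.
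\end{corollary}

For autonomous problems, such as the steady three dimensional fields of \cite{CGSW}, condition \eqref{causal} is replaced by finite speed of propagation. Consider linear acoustics carrying a passive tracer,
\begin{equation}\label{system}
\partial_tn+\Div m=0,\qquad \partial_tm+\nabla n=0,\qquad \partial_tq+\Div\Big(\frac{q}{n}\,m\Big)=0,
\end{equation}
for $U=(n,m,q)$ depending on $(z,x)\in\R\times\T^2$. On $\{n>0\}$ this system has the strictly convex entropy $\frac12(n^2+|m|^2+q^2/n)$, with flux $nm+q^2m/(2n^2)$, so it is symmetrizable. A \term{solution semigroup} is a semigroup $(S_t)_{t\ge0}$ of maps on some set of bounded data, such that $t\mapsto S_tU$ is a weakly* continuous weak solution with datum $U$. It has \term{finite speed} if there is $c_*>0$ such that $U=U'$ on $\{z<a\}$ implies $S_tU=S_tU'$ on $\{z<a-c_*t\}$. It is \term{Borel} if the pairing of $S_tU$ with each space-time test function is a Borel function of $U$.

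\begin{theorem}\label{hyp}
Suppose that \eqref{osgood} fails. There is a compact set $\mathcal U$ of data for \eqref{system}, with modulus of continuity $\omega$ and as close to a constant state as we like, with the following properties. Each $U\in\mathcal U$ has a global bounded weak solution satisfying the entropy equality. No Borel solution semigroup with finite speed has a domain containing $\mathcal U$.
\end{theorem}

Borel semiflows of generalized solutions have been constructed for the compressible Euler equations by optimizing global functionals \cite{BFH}; see also \cite{KMW}. Theorem~\ref{hyp} shows that, for general systems, such procedures cannot be replaced by local ones. We make no claim about the Euler equations themselves. Transferring pathologies of transport to hyperbolic systems is an idea of Bressan \cite{Bre}.

The next statement shows that the hypotheses of Theorem~\ref{main} cannot be relaxed.

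\begin{proposition}\label{sharp}
Let $\omega$ be any modulus.
\begin{itemize}
\item[a)] There is a non-anticipating selection, in general not measurable, on all of $\V$.
\item[b)] For each $h>0$ there is a measurable selection on all of $\V$ such that $b=b'$ on $[0,t]$ implies $S(b)=S(b')$ on $[0,t-h]$.
\item[c)] For each Borel probability measure on $\V$ there is a measurable non-anticipating selection whose domain has full measure.
\end{itemize}
\end{proposition}

Let us compare with earlier work. Non-uniqueness for every modulus violating \eqref{osgood} was proved by R.~Colombo and Kumar \cite{CK} for integrable solutions, and by Liss, Luan and Tan \cite{LLT} for bounded ones. Non-uniqueness alone does not prevent selection. For Sobolev fields unbounded solutions are not unique \cite{MS}, yet vanishing diffusivity and vanishing noise select the renormalized one \cite{BCC,CLP}. Vanishing diffusivity also selects a solution when the field is singular only at the initial time \cite{MPS}.

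Failure of selection is known for particular regularizations: for smoothing of the field \cite{CCS20,DLG,CCS23}, for vanishing diffusivity \cite{CCS23,AV,HT}, and for a class of noises \cite{GGS}. These results leave open that a different rule works, and sometimes one does. Pitcho \cite{P} proved that if $b$ is locally $BV$ in space outside a closed countable set of times, as it is in \cite{DLG,CCS23}, then exactly one bounded solution has nonincreasing $L^2$ norm. By Corollary~\ref{criteria}, neither this criterion nor any other of its kind extends to Cantor sets of singular times. To our knowledge, Theorem~\ref{main} is the first result that excludes all measurable non-anticipating rules at once.

We finish with a word on the proof. The points of a Cantor set of positive area carry an infinite sequence of cyclic counters. A move of generation $i$ changes the $i$-th counter by $\pm1$, according to the product of a sign built into the field and a bit read from counter $i+1$. Before each move, the finer generations allow a weak solution to reset this bit. A solution that knows the next sign can thus advance the counter by $N$ steps in $N$ moves. A non-anticipating one, faced with random signs, advances it by about $\sqrt N$ steps. So random signs in one generation disconnect all finer generations, and the signs of the preceding generation then dictate the macroscopic outcome. As these generations can be arbitrarily fine, the outcome cannot have the Baire property.

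The last step is in the spirit of Tsirelson's example \cite{Tsi} of an equation without adapted solutions. By Proposition~\ref{sharp}~c), however, no such example exists here in the sense of measure, and category has to be used. Mixing and unmixing across scales goes back to \cite{Aiz,Dep}, and rigid motions of nested squares were used in \cite{Kum,CK}. To reach the exact threshold \eqref{osgood} we use the hyperbolicity of alternating sawtooth shears, as in \cite{ELM,EL}.

\section{Preliminaries}\label{prelim}

A \term{weak solution} of \eqref{TE} is a distributional solution which belongs to $L^\infty(0,T;L^p(\T^d))$ for some $p\in(1,\infty)$. We always use its weakly continuous representative. This is an element of the separable Banach space $\Xcal=C([0,T];H^{-d}(\T^d))$. We need two elementary facts.
\begin{itemize}
\item[(W1)] If $b$ is Lipschitz on $[s,t]\times\T^d$ and $X$ is its flow from time $s$ to time $t$, then $\rho(t)\circ X=\rho(s)$.
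\item[(W2)] Let $B$ be open. If during $[s,t]$ the field vanishes in $B$ outside a fixed compact subset of $B$, then $\int_B\rho\,dx$ is constant on $[s,t]$.
\end{itemize}
For (W1), test the equation with Lipschitz functions transported by the flow. For (W2), test it with cutoffs that equal $1$ near the compact set and increase to $\mathbf 1_B$.

Let $\Wcal\subset\V\times\Xcal$ be the set of pairs $(b,\rho)$ such that $\rho$ is a weak solution of \eqref{TE}. The pairs satisfying a given bound in $L^\infty_tL^p_x$ form a compact set, so $\Wcal$ is Borel. If $\varphi$ is a bounded Borel function, then $\int\varphi\rho(T)\,dx$ is a Borel function on $\Wcal$, as one sees by mollifying $\varphi$.

A subset of a Polish space is \term{analytic} if it is a continuous image of a Borel subset of a Polish space. A selection is called measurable if its graph is analytic in $\V\times\Xcal$. Analytic sets have the Baire property, so a nonmeager analytic set is comeager in some nonempty open set \cite[21.6 and 8.26]{Kec}.

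Our fields are assembled from the following pieces. Throughout, $Q=(0,1)^2$.

\begin{definition}
A \term{pulse} is an autonomous, Lipschitz, divergence-free field with compact support in $Q$. A \term{word} is a finite sequence of pulses $(w_1,\dots,w_m)$. Its \term{map} is the composition of their time-one flows, with $w_1$ acting first. The word has \term{order} $C$ if each $w_l$ is given a \term{size} $s_l\in\{1,\frac12,\frac14,\dots\}$ such that
\[
\Lip w_l\le C,\qquad |w_l|\le Cs_l,
\]
and each size occurs at most $C$ times.
\end{definition}

The \term{reverse} word $(-w_m,\dots,-w_1)$ has the same order and the inverse map. Finally, for $0<\delta<\frac14$ we set
\[
H^+_\delta=\{x\in Q:\ \delta\le x_1\le\tfrac12-\delta\},\qquad H^-_\delta=H^+_\delta+\tfrac12e_1 .
\]

\section{Proof of Theorem~\ref{main}}\label{proof}

\textbf{Step 1: Reductions.} If \eqref{osgood} holds, each $b\in\V$ has a unique flow by Osgood's theorem. It preserves measure and depends continuously on $b$. Transporting $\bar\rho$ by this flow gives a continuous non-anticipating selection. From now on we assume that \eqref{osgood} fails. By Baire's theorem it suffices to construct $\Fcal$.

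Since $\bar\rho$ is nonconstant, after permuting coordinates it has a nonzero Fourier coefficient at a frequency $\xi$ with $\xi_1\ne0$. We may assume $d=2$. Indeed, for $d>2$ we extend the planar fields and their flows trivially. If $\rho$ is a solution on $\T^d$ and $\psi$ is smooth, then $\int\rho\,\psi(x_3,\dots,x_d)\,dx_3\cdots dx_d$ is a solution on $\T^2$. For a suitable sine or cosine $\psi$, its datum has a nonzero Fourier coefficient at $(\xi_1,\xi_2)$. This operation preserves measurability and \eqref{causal}.

\medskip
\textbf{Step 2: The building block.} The following lemma fills most of $Q$ with tiny squares, arranged in $2N$ identical columns. It moves one half of each square to the next column and the other half to the previous one. The essential point is that $C$ does not depend on $r$.

\begin{lemma}\label{block}
Let $N\ge1$ and $0<\delta'\le\delta<1/(20N)$. There is $C=C(N,\delta,\delta')$ with the following property. For every $r>0$ there are finitely many similarities $\Lambda_k$ of the plane, of ratio at most $r$, and a word of order $C$ with map $\Phi$, such that, with
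\[
\Lambda_{c,k}=\Lambda_k+\tfrac{c}{2N}e_1,\qquad c\in\{0,\dots,2N-1\}\cong\Z/2N,
\]
\begin{itemize}
\item[i)] the squares $\Lambda_k(Q)$ are disjoint and contained in $(\delta,\frac1{2N}-\delta)\times(\delta,1-\delta)$;
\item[ii)] the squares $\Lambda_{c,k}(Q)$ have total area at least $1-20N\delta$;
\item[iii)] $\Phi\circ\Lambda_{c,k}=\Lambda_{c\pm1,k}$ on $H^\pm_{\delta'}$.
\end{itemize}
\end{lemma}

We prove it in Section~\ref{geom}.

\medskip
\textbf{Step 3: The family of fields.} Put $M_0=1$ and, for $i\ge1$,
\begin{equation}\label{parameters}
N_i=(2iM_{i-1})^2,\qquad M_i=M_{i-1}N_i,\qquad \delta_i=\frac{2^{-M_i}}{20N_i},\qquad L_i=\frac{T}{4^iM_i}.
\end{equation}
Let $C_i=C(N_i,\delta_i,\delta_{i+1})$. Fix $\eta\in C_c^\infty(0,1)$ with $\eta\ge0$ and $\int\eta=1$, and set $A_i=\omega(1)+4C_i(\|\eta\|_\infty+\|\eta'\|_\infty)$. Since \eqref{osgood} fails, we can choose numbers $r_0>r_1>\dots$ tending to $0$, with $r_0\le1/(10|\xi|)$, $\omega(r_0)\le1$ and
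\begin{equation}\label{budget}
2A_iC_i\int_0^{r_{i-1}}\frac{dr}{\omega(r)}\le L_i\qquad\text{for all }i\ge1 .
\end{equation}
Lemma~\ref{block}, applied with $(N_i,\delta_i,\delta_{i+1},r_i)$, gives similarities $\Lambda^i_{c,k}$ and a word $\mathbf w_i$.

\emph{Boxes and counters.} Let $\Lambda^0(y)=x_0+r_0y$, where $x_0\in\T^2$ is chosen below. The \term{boxes} of generation $i\ge0$ are the disjoint open squares
\[
\Lambda^0\circ\Lambda^1_{c_1,k_1}\circ\dots\circ\Lambda^i_{c_i,k_i}(Q)\subset\T^2 .
\]
Their sides are at most $r_i$, and for $i\ge1$ the closure of each lies in its parent. Let $Z_i$ be their union and $Z=\bigcap_iZ_i$. By Lemma~\ref{block}~ii),
\begin{equation}\label{fat}
|Z|\ge r_0^2\prod_{i\ge1}(1-2^{-M_i})>0,\qquad |Z_j\setminus Z|\le\sum_{i>j}2^{-M_i}\le2^{-M_j}.
\end{equation}
The points of $Z$ correspond bijectively to the \term{addresses} $(c_i,k_i)_{i\ge1}$. We call $c_i\in\Z/2N_i$ the $i$-th \term{counter} of the point. We set $\sigma_i=1$ if $c_i\in\{0,\dots,N_i-1\}$ and $\sigma_i=-1$ otherwise, so adding $N_i$ to $c_i$ reverses $\sigma_i$.

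We choose $x_0$ so that
\begin{equation}\label{gamma}
\gamma:=\int_Z\sigma_1\bar\rho\,dx\ne0 .
\end{equation}
To see that this is possible, let $Z^\pm=Z\cap\{\sigma_1=\pm1\}$ for $x_0=0$, and note that $Z^-=Z^++\frac{r_0}2e_1$. As a function of $x_0$, the integral in \eqref{gamma} has the Fourier coefficient
\[
\widehat{\bar\rho}(\xi)\,\big(1-e^{\pi \mathrm i r_0\xi_1}\big)\int_{Z^+}e^{2\pi \mathrm i\,\xi\cdot x}\,dx
\]
at $\xi$. This is nonzero because $0<r_0|\xi_1|<1$, $|Z^+|>0$, and $|2\pi\xi\cdot x|<\pi/2$ on $Z^+$.

\emph{The schedule.} A \term{node} of generation $|\nu|=i$ is a sequence $\nu=(l_1,\dots,l_i)$ with $1\le l_j\le N_j$. There are $M_i$ of them. We attach to each node a closed time interval $J_\nu$, its \term{window}, starting from $J_\emptyset=[0,T]$. If $|\nu|=i-1$, cut $J_\nu$ into $N_i$ groups of four consecutive intervals of length $L_i$. The intervals of the $l$-th group are, in this order,
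\[
\text{an idle interval},\quad J_{\nu l},\quad\text{an idle interval},\quad I_{\nu l}.
\]
Let $t_\nu$ be the left endpoint of $I_\nu$. The set $\Sigma=\bigcap_i\bigcup_{|\nu|=i}J_\nu$ is a Cantor set of measure zero, and $0,T\notin\Sigma$.

\emph{The moves.} Let $\Kcal$ be the Cantor space of all families of signs $\kappa=(\kappa_\nu)_{\nu\ne\emptyset}$, $\kappa_\nu=\pm1$. We define $b_\kappa$ to be zero outside the intervals $I_\nu$. During $I_\nu$, where $|\nu|=i$, it runs the word $\mathbf w_i$ if $\kappa_\nu=1$, and the reverse word if $\kappa_\nu=-1$, simultaneously in all boxes of generation $i-1$. We call this a \term{move} of generation $i$.

In detail, let $w$ be a pulse of size $s$ in the word, and put $u=sr_{i-1}$. Let $W$ be the sum of the push-forwards of $w$ under the similarities defining the boxes of generation $i-1$. Then $\Lip W\le C_i$ and $|W|\le C_iu$. We run the pulse on an interval $[t_0,t_0+\tau]$ by means of the field
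\begin{equation}\label{pulse}
\frac1\tau\,\eta\Big(\frac{t-t_0}{\tau}\Big)W(x),\qquad \tau=\frac{A_iu}{\omega(u)}\ge u .
\end{equation}
The pulses are run one after another. Since $u/\omega(u)\le2\int_{u/2}^udr/\omega(r)$ and each size occurs at most $C_i$ times, \eqref{budget} shows that they fit into $I_\nu$.

The field \eqref{pulse} is bounded by $\frac14\omega(u)$, and its derivatives in $t$ and in $x$ are bounded by $\frac14\omega(u)/u$. As $\omega$ is increasing and concave, it has modulus of continuity $\frac12\omega$. At most one pulse is active at any time, so $b_\kappa$ satisfies \eqref{class}. Moreover $b_\kappa$ is locally Lipschitz for $t\notin\Sigma$.

By Lemma~\ref{block}~i), the square $\Lambda^{i+1}_{c,k}(Q)$ lies in $H^+_{\delta_{i+1}}$ if $c<N_{i+1}$, and in $H^-_{\delta_{i+1}}$ otherwise. Hence, by Lemma~\ref{block}~iii), the flow across $I_\nu$ maps $Z$ onto itself and acts on addresses by
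\begin{equation}\label{move}
c_i\longmapsto c_i+\kappa_\nu\sigma_{i+1},\qquad i=|\nu|,
\end{equation}
all other entries being unchanged. In particular $\kappa\mapsto b_\kappa$ is injective. It is continuous because moves of generation $i$ are bounded by $\omega(r_{i-1})\to0$. We define $\Fcal=\{b_\kappa:\kappa\in\Kcal\}$ and identify it with $\Kcal$.

\medskip
\textbf{Step 4: Steering and averaging.} We observe a weak solution through the number
\[
F(\rho)=\int_Z\sigma_1\,\rho(T)\,dx .
\]
Let $\kappa\in\Kcal$ and $\eps=\pm1$. Define signs $\eps_\nu$ recursively by $\eps_\emptyset=\eps$ and
\begin{equation}\label{plan}
\kappa_{\nu l}\,\eps_{\nu1}\cdots\eps_{\nu l}=(-\eps_\nu)^l,\qquad 1\le l\le N_{|\nu|+1}.
\end{equation}
For $j\ge1$, let $\kappa^{\eps,j}$ agree with $\kappa$ except in generation $j$, where $\kappa_{\nu l}$ is replaced by $(-\eps_\nu)^l$. Let $b^{\eps,j}_\kappa$ be the Lipschitz field obtained from $b_{\kappa^{\eps,j}}$ by deleting all moves of generation greater than $j$. The first lemma says that, in the absence of finer moves, a single generation controls all coarser ones.

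\begin{lemma}\label{steer}
If $|\nu|=i<j$, the flow of $b^{\eps,j}_\kappa$ across $J_\nu$ multiplies $\sigma_{i+1}$ by $\eps_\nu$ at every point of $Z$. In particular, the flow across $[0,T]$ multiplies $\sigma_1$ by $\eps$.
\end{lemma}

Let $D\subset\Kcal$ and let $\rho_\kappa$ be a weak solution for $b_\kappa$, for each $\kappa\in D$. We call this family \term{adapted} if $\rho_\kappa(t_\nu)=\rho_{\kappa'}(t_\nu)$ whenever $\kappa,\kappa'\in D$ differ only at the node $\nu$. Every non-anticipating selection gives an adapted family. The second lemma says that, for such a family, averaging over one generation of signs has nearly the same effect as deleting it together with all finer ones.

\begin{lemma}\label{average}
Let $K\ge2$, and let $\Omega$ be the finite set of elements of $\Kcal$ that agree with $\kappa^{\eps,K-1}$ outside generation $K$. If $(\rho_{\kappa'})_{\kappa'\in\Omega}$ is adapted, then
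\[
\bigg|\frac1{\#\Omega}\sum_{\kappa'\in\Omega}F(\rho_{\kappa'})-\eps\gamma\bigg|\le\frac{\|\bar\rho\|_\infty}{K}.
\]
\end{lemma}

Observe that the right hand side involves no norm of the solutions. The last lemma provides the renormalized solutions. We extend all fields by zero for $t\notin[0,T]$.

\begin{lemma}\label{flows}
Fix $\kappa$ and $\eps$, and let $X^j_{t,s}$ be the flow of $b^{\eps,j}_\kappa$ from time $t$ to time $s$. For all $s,t\in\R\setminus\Sigma$, the maps $X^j_{t,s}$ converge almost everywhere as $j\to\infty$.
\end{lemma}

These three lemmas are proved in Section~\ref{counters}.

\medskip
\textbf{Step 5: Conclusion.} Part i) of Theorem~\ref{main} is contained in the following statement.

\begin{proposition}\label{meager}
If $(\rho_\kappa)_{\kappa\in D}$ is adapted and its graph is analytic in $\Kcal\times\Xcal$, then $D$ is meager in $\Kcal$.
\end{proposition}

\begin{proof}
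Suppose not. Then there is an interval $E$ of length $|\gamma|$ such that the analytic set $D'=\{\kappa\in D:F(\rho_\kappa)\in E\}$ is nonmeager. Thus $D'$ is comeager in a set $V$ obtained by fixing all signs up to some generation $i_0$. Choose $K\ge i_0+2$ with $2\|\bar\rho\|_\infty/K<|\gamma|$.

The changes of signs in generations $K-1$ and $K$ form a finite group of homeomorphisms of $V$. The images of $D'\cap V$ under this group are all comeager in $V$, so they have a common point $\kappa$. The whole orbit of $\kappa$ lies in $D'$. For $\eps=1$ and for $\eps=-1$, this orbit contains the set $\Omega$ of Lemma~\ref{average}. Hence both averages in that lemma belong to $E$. But they differ by at least $2|\gamma|-2\|\bar\rho\|_\infty/K>|\gamma|$, a contradiction.
\end{proof}

It remains to find the two renormalized solutions in part ii). Fix $\kappa$ and $\eps$, and let $\rho^j(t)=\bar\rho\circ X^j_{t,0}$. The maps $X^j_{t,0}$ preserve measure. So Lemma~\ref{flows}, together with an approximation of $\bar\rho$ in $L^1$ by continuous functions, shows that $\rho^j(t)$ converges in $L^1$ for each $t\notin\Sigma$. Also $b_\kappa^{\eps,j}\to b_\kappa$ uniformly. We can therefore pass to the limit in the equation for $\beta(\rho^j)$, and the limit $\rho^\eps$ of $\rho^j$ is a renormalized solution for $b_\kappa$. By Lemma~\ref{steer} we have $F(\rho^j)=\eps\gamma$ for all $j$, whence $F(\rho^\eps)=\eps\gamma$. The two values of $\eps$ thus give different solutions.\qed

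\section{Evolution of the Counters}\label{counters}

\subsection{Proof of Lemma~\ref{steer}}
We have to show that the flow across $J_\nu$ multiplies $\sigma_{i+1}$ by $\eps_\nu$, and we argue by downward induction on $i=|\nu|$. Follow a point of $Z$, and let $\varsigma$ be the value of its sign $\sigma_{i+2}$ at the beginning of $J_\nu$. We claim that the move on $I_{\nu l}$ adds $(-\eps_\nu)^l\varsigma$ to $c_{i+1}$.

If $i=j-1$, then $\sigma_{i+2}$ never changes, and the claim follows from \eqref{move} and the definition of $\kappa^{\eps,j}$. If $i<j-1$, then by the induction hypothesis $\sigma_{i+2}=\eps_{\nu1}\cdots\eps_{\nu l}\,\varsigma$ at time $t_{\nu l}$, and the claim follows from \eqref{move} and \eqref{plan}.

Now sum over $l=1,\dots,N_{i+1}$. Since $N_{i+1}$ is even, the total increment of $c_{i+1}$ is $0$ if $\eps_\nu=1$. It is $\pm N_{i+1}$ if $\eps_\nu=-1$.\qed

\subsection{Proof of Lemma~\ref{average}}
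Let $\Gamma=\prod_{i\le K}\Z/2N_i$. For $c\in\Gamma$, let $Z(c)$ be the set of points of $Z$ whose first $K$ counters are given by $c$. Changing a counter translates boxes onto boxes, so $|Z(c)|=|Z|/\#\Gamma$. We proceed in three steps.

\textbf{Step 1.} We show that for every $b\in\Fcal$, every weak solution $\rho$, every node $\nu$ of generation $K$ and every $c\in\Gamma$,
\begin{equation}\label{conserved}
\int_{Z(c)}\rho\,dx\quad\text{has the same value at both ends of }J_\nu .
\end{equation}
Let $B$ be the union of the boxes of generation $K$ with counters $c$, so that $Z(c)=B\cap Z$. Take $j>K$. The window $J_\nu$ consists of finitely many idle intervals, moves of generations $K+1,\dots,j$, and at most $M_j$ windows of generation $j$. These moves preserve $Z(c)$ by \eqref{move}, so by (W1) they do not change the integral. During a window of generation $j$ the field is supported in a fixed compact subset of $Z_j$. By (W2), the integral of $\rho$ over $B\cap Z_j$ is then constant. Using \eqref{fat}, the total change of the integral over $B\cap Z$ is at most
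\[
2M_j\,\|\rho\|_{L^\infty_tL^p_x}\,|Z_j\setminus Z|^{1-1/p}\le2M_j\,2^{-M_j(1-1/p)}\,\|\rho\|_{L^\infty_tL^p_x}.
\]
Letting $j\to\infty$ gives \eqref{conserved}.

\textbf{Step 2.} Consider the averaged masses
\[
\mu_t(c)=\frac1{\#\Omega}\sum_{\kappa'\in\Omega}\int_{Z(c)}\rho_{\kappa'}(t)\,dx .
\]
The interval $[0,T]$ consists of finitely many idle intervals, windows of generation $K$, and moves of generations at most $K$. Across the first two kinds $\mu_t$ is unchanged, by Step 1. A move of generation $i<K$ has the same sign for all $\kappa'\in\Omega$. It therefore pushes $\mu_t$ forward by the permutation \eqref{move} of $\Gamma$.

Now let $|\nu|=K$, and write $c+a$ for the result of adding $a$ to the last counter of $c$. By (W1) and \eqref{move}, the integral of $\rho_{\kappa'}$ over $Z(c)$ at the end of $I_\nu$ equals
\[
\sum_{\varsigma=\pm1}\ \int_{Z(c-\kappa'_\nu\varsigma)\cap\{\sigma_{K+1}=\varsigma\}}\rho_{\kappa'}(t_\nu)\,dx .
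\]
Because the family is adapted, $\rho_{\kappa'}(t_\nu)$ does not depend on $\kappa'_\nu$. Averaging first over $\kappa'_\nu$ and then over the other signs, we find that the move replaces $\mu(c)$ by $\frac12\big(\mu(c-1)+\mu(c+1)\big)$.

Thus $\mu_t$ evolves exactly like the distribution of a Markov chain $Y$ on $\Gamma$. The chain performs the moves of generations less than $K$ according to \eqref{move}. At each move of generation $K$ it adds an independent uniform sign to $c_K$. All its transitions preserve the uniform distribution. Let $Y_0$ be uniform. Since $|\mu_0(c)|\le\|\bar\rho\|_\infty/\#\Gamma$ and $\gamma=\sum_c\sigma_1(c)\mu_0(c)$, we obtain
\begin{equation}\label{chain}
\Big|\sum_c\sigma_1(c)\mu_T(c)-\eps\gamma\Big|\le2\|\bar\rho\|_\infty\,\mathbb P\big(\sigma_1(Y_T)\ne\eps\,\sigma_1(Y_0)\big).
\end{equation}
The sum on the left is the average of $F$ which we want to estimate.

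\textbf{Step 3.} Across a window of generation $K-1$, the chain adds to $c_K$ a sum $\zeta$ of $N_K$ independent signs. At the beginning of the window $c_K$ is uniform and independent of $\zeta$. A shift by $a$, with $|a|\le N_K$, changes $\sigma_K$ at exactly $2|a|$ of the $2N_K$ values of $c_K$. So $\sigma_K$ differs at the two ends of the window with probability $\mathbb E|\zeta|/N_K\le N_K^{-1/2}$.

There are $M_{K-1}$ such windows, and $M_{K-1}N_K^{-1/2}=1/(2K)$ by \eqref{parameters}. Outside an event of at most this probability, $\sigma_K$ has its initial value at every move of generation $K-1$. The moves of generations less than $K$ depend on $c_K$ only through $\sigma_K$. Hence $c_1,\dots,c_{K-1}$ then evolve as they do under the flow of $b^{\eps,K-1}_\kappa$, and Lemma~\ref{steer} gives $\sigma_1(Y_T)=\eps\,\sigma_1(Y_0)$. The lemma follows from \eqref{chain}.\qed

\subsection{Proof of Lemma~\ref{flows}}
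Write $b^j=b^{\eps,j}_\kappa$. The flow during any given move is independent of $j$ for large $j$. We may therefore assume that neither $s$ nor $t$ is interior to an interval $I_\nu$. Choose $i_0\ge1$ such that neither lies in a window of generation $i_0$.

First let $x\in Z$. We claim that the increments of the counter $c_i$ along the trajectory do not depend on $j$ once $j>\max(i,i_0)$. Suppose $i\ge i_0$. The sign $\sigma_{i+1}$ changes only inside the windows $J_\nu$ of generation $i$. Those between $s$ and $t$ are crossed completely, and by Lemma~\ref{steer} each multiplies $\sigma_{i+1}$ by $\eps_\nu$. The claim then follows from \eqref{move}. For $i<i_0$ it follows from \eqref{move} by downward induction. So every entry of the address of $X^j_{t,s}(x)$ is eventually constant, and these points converge.

Now let $x\notin Z$ and $j>i_0$. The fields $b^j$ and $b^{j+1}$ differ only during the windows of generation $j-1$, and then both vanish outside $Z_{j-1}$. Hence $X^{j+1}_{t,s}(x)=X^j_{t,s}(x)$, unless the trajectory for $b^j$ lies in $Z_{j-1}$ when it enters one of these windows. At those times it lies outside $Z$, because complete moves preserve $Z$. By \eqref{fat}, the exceptional points have measure at most $M_{j-1}2^{-M_{j-1}}$. This is summable, so $X^j_{t,s}(x)$ is eventually constant for almost every $x\notin Z$.\qed

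\section{Geometry of the Building Block}\label{geom}

\subsection{Exchanging rectangles}
In this subsection rectangles are closed, parallel to the axes, and possibly degenerate.

\begin{lemma}\label{swap}
Consider finitely many disjoint rectangles in $Q$. Suppose that two of them are horizontal translates of each other, and that their convex hull meets none of the others. Then there is a word whose map exchanges these two by translations and fixes the others pointwise.
\end{lemma}

\begin{proof}
We first show that for every rectangle $R\subset Q$ and every neighborhood $V\subset Q$ of $R$, some pulse supported in $V$ turns $R$ by the angle $\pi$ about its center. Take the center as origin. Choose $\alpha_1,\alpha_2$ slightly larger than the half-sides of $R$, and a large even integer $k$, so that
\[
g(x)=\big((x_1/\alpha_1)^k+(x_2/\alpha_2)^k\big)^{2/k}
\]
satisfies $R\subset\{g<1\}$ and $\{g\le1\}\subset V$. The field $\nabla^\perp g$ is Lipschitz, odd and homogeneous of degree one. Its nontrivial orbits are the level curves of $g$. By homogeneity they have a common period $P$, and by oddness the flow at time $P/2$ is $x\mapsto-x$. The required pulse is $\frac P2f(g)\nabla^\perp g$, where $f$ is smooth, equals $1$ on $[0,\max_Rg]$ and vanishes on $[1,\infty)$.

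Now turn the convex hull of the two rectangles, and then each of the two separately. A composition of two half-turns is a translation.
\end{proof}

\subsection{Proof of Lemma~\ref{block}}
Recall that we have to move halves of arbitrarily small squares between columns, using a word of bounded order. We do this by moving horizontal stripes of a fixed width, and conjugating with a map that makes the stripes thin. Set
\[
D_m=\big(m\delta,\tfrac1{2N}-m\delta\big)\times(m\delta,1-m\delta)\quad(0\le m\le3),\qquad
\ell_j=2^{-j-1}\delta,\qquad\lambda=\frac{\delta^2}{24},
\]
and choose $n\ge1$ with $4^{-n}\lambda\le r$. The proof has four steps.

\textbf{Step 1: The shears.} Let $\theta(s)=\dist(s,\Z)-\frac14$. For $1\le j\le n$ define
\[
T_j(x)=\begin{cases}x+5\ell_j\,\theta(x_1/\ell_j)\,e_2&\text{if $j$ is odd,}\\
x+5\ell_j\,\theta(x_2/\ell_j)\,e_1&\text{if $j$ is even.}\end{cases}
\]
Let $U_j=T_j\circ\dots\circ T_1$, with $U_0$ the identity. We call $x_1$ for odd $j$, and $x_2$ for even $j$, the \emph{active} coordinate of step $j$. The total displacement is at most $\frac54\sum_j\ell_j<\delta$, so points of $D_2$ stay in $D_1$.

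Since $\theta$ has mean zero, $T_j$ is the time-one flow of $\nabla^\perp\psi_j$, where $|\nabla^k\psi_j|\le5\ell_j^{2-k}$ for $k=0,1,2$. Fix $\chi\in C_c^\infty(D_0)$ with $\chi=1$ on $D_1$. Let $w_j$ be the field $\nabla^\perp(\chi\psi_j)$, repeated in each of the $2N$ columns. Then $\Lip w_j\le C$ and $|w_j|\le C2^{-j}$, with $C$ depending only on $N$ and $\delta$. We give $w_j$ the size $2^{-j}$. The map $\Psi$ of the word $(w_1,\dots,w_n)$ acts in the same way in every column, and $\Psi=U_n$ on $D_2$.

\textbf{Step 2: The squares.} An \emph{itinerary} is a sequence $\iota=(\iota_1,\dots,\iota_n)$, where $\iota_j$ is a component of $\R\setminus\frac12\ell_j\Z$. Let $P_\iota$ be the set of $x\in D_2$ such that, for each $j$, the active coordinate of step $j$ of $U_{j-1}(x)$ lies in $\iota_j$. These sets are disjoint, and finitely many are nonempty. Where its active coordinate lies in $\iota_j$, the map $T_j$ agrees with an affine shear of slope $5\varsigma_j$, with $\varsigma_j=\pm1$. Let $A_\iota$ be the composition of these affine maps, so that $\Psi=A_\iota$ on $P_\iota$.

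Consider a vector with vertical component $y_0$ and horizontal component $y_1$. After the linear parts of the first $j$ shears its components are $y_j$ and $y_{j+1}$, in some order, where
\[
y_{j+1}=y_{j-1}+5\varsigma_jy_j .
\]
Here $y_j$ is the active component of step $j$. Define $a_{-1}=0$, $a_0=1$ and $a_j=a_{j-2}-5\varsigma_ja_{j-1}$. By induction,
\begin{equation}\label{wronski}
|a_j|\ge4|a_{j-1}|,\qquad a_jy_j+a_{j-1}y_{j+1}=y_0\qquad(0\le j\le n).
\end{equation}
In particular, the affine function $f_\iota=(A_\iota^{-1})_2$ has a gradient of length $a_*=(a_n^2+a_{n-1}^2)^{1/2}\ge4^n$.

Tile the plane by squares of side $\lambda/a_*\le r$, each having two sides on consecutive lines of the family $\{f_\iota\in\lambda\Z\}$. Keep the open squares contained in $A_\iota(P_\iota)$. Doing this for every $\iota$ gives finitely many disjoint squares in $\Psi(D_2)\subset D_1$. We write them as $\Lambda_k(Q)$, where the similarity $\Lambda_k$ is chosen so that
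\begin{equation}\label{aligned}
f_\iota(\Lambda_k(x))\in\lambda(x_1+\Z)\qquad\text{for }x\in Q .
\end{equation}
This proves i).

\textbf{Step 3: The area.} Call $x\in D_3$ \emph{good} if, for every $j\le n$, the active coordinate of step $j$ of $U_{j-1}(x)$ is at distance more than $2\lambda4^{-j}$ from $\frac12\ell_j\Z$. The map $U_{j-1}$ preserves area and sends $D_3$ into $Q$. So the $j$-th condition excludes an area of at most $(3/\ell_j)\cdot4\lambda4^{-j}=2^{-j}\delta$. The good points therefore have area at least $|D_3|-\delta\ge\frac1{2N}-10\delta$. To prove ii), it suffices to show that for good $x\in P_\iota$, a closed tile containing $A_\iota(x)$ is contained in $A_\iota(P_\iota)$.

Let $A_\iota(x')$ be any point of this tile, and let the numbers $y_j$ correspond to the vector $x'-x$. Then $(y_n^2+y_{n+1}^2)^{1/2}\le\sqrt2\lambda/a_*$. By \eqref{wronski}, $|y_0|\le\sqrt2\lambda$ and $|a_ny_n|\le\sqrt2\lambda$, and for $j<n$
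\[
|a_jy_j|\le|y_0|+\tfrac1{16}|a_{j+1}y_{j+1}| .
\]
Downward induction gives $|a_jy_j|\le\frac{16}{15}\sqrt2\lambda\le2\lambda$, and therefore
\[
|y_j|\le2\lambda4^{-j}\qquad(0\le j\le n).
\]
In particular $|x'-x|\le3\lambda<\delta$, so $x'\in D_2$. Since $x$ is good, induction on $j$ now shows that the active coordinate of step $j$ of $U_{j-1}(x')$ lies in $\iota_j$. Thus $x'\in P_\iota$, and ii) is proved.

\textbf{Step 4: The word.} Consider the horizontal stripes
\[
E^+=\big\{x:\ x_2/\lambda\in\Z+[\delta',\tfrac12-\delta']\big\},\qquad E^-=E^++\tfrac\lambda2e_2 .
\]
The components of the sets $(E^\pm\cap\overline{D_2})+\frac c{2N}e_1$ are finitely many disjoint rectangles in $Q$. They are arranged in separated rows, each consisting of $2N$ translates of one rectangle. A cyclic shift is a product of adjacent transpositions. So Lemma~\ref{swap} provides a word whose map $G$ translates each rectangle of $E^\pm$ from column $c$ to column $c\pm1$ modulo $2N$. This word does not depend on $n$, and we give its pulses the size $1$.

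The map $\Phi=\Psi\circ G\circ\Psi^{-1}$ therefore belongs to a word whose order depends only on $N$, $\delta$ and $\delta'$. By \eqref{aligned}, $\Psi^{-1}$ sends $\Lambda_k(H^\pm_{\delta'})$ into $E^\pm\cap D_2$. Since $\Psi$ acts in the same way in every column, iii) follows.\qed

\section{Consequences and Optimality}

\subsection{Proof of Corollaries~\ref{schemes} and~\ref{criteria}}
Choose countably many test functions $\varphi_k$ such that, for each $t$, those supported in $(0,t)\times\T^d$ determine the restriction to $[0,t]$ of an element of $\Xcal$. Given a causal scheme, the set
\[
\mathcal G=\big\{(b,\rho)\in\Wcal:\ \langle S_n(b),\varphi_k\rangle\to\langle\rho,\varphi_k\rangle\text{ for all }k\big\}
\]
is Borel. Let $(b,\rho),(b',\rho')\in\mathcal G$ with $b=b'$ on $[0,t]$. Then $\rho$ and $\rho'$ have the same pairing with each $\varphi_k$ supported in $(0,t)\times\T^d$, so $\rho=\rho'$ on $[0,t]$. Thus $\mathcal G$ is the graph of a measurable non-anticipating selection, and Theorem~\ref{main}~i) gives Corollary~\ref{schemes}.

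In the setting of Corollary~\ref{criteria}, consider the admissible pairs on $[0,T]$ with $b\in\Fcal$. If two of the fields agree on $[0,t]$, the restrictions of their solutions are both admissible, hence equal. So these pairs also form the graph of a measurable non-anticipating selection.\qed

\begin{remark}
The criterion of \cite{P} is of the type considered in Corollary~\ref{criteria}. Indeed, $e(t)=\|\rho(t)\|_{L^2}$ is lower semicontinuous in $(t,\rho)$. It is therefore nonincreasing if and only if $\min_{[0,t]}e\ge e(t)$ for all rational $t$, which is a Borel condition.
\end{remark}

\subsection{Proof of Theorem~\ref{hyp}}
Apply the construction of Section~\ref{proof} with $T=1$, a small multiple of $\omega$, and a small, smooth, nonconstant $\bar\rho$. Let the variable $z$ play the role of time in $b_\kappa$, and let $\mathcal U$ consist of the data $U_\kappa$ given by
\[
n=1,\qquad m=\big(1,b_\kappa(z,x)\big),\qquad q=\bar\rho(x).
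\]
Here $\Div m=0$. The first two equations of \eqref{system} form a linear symmetric system with constant coefficients, whose bounded weak solutions are unique. So $n$ and $m$ are stationary for every solution with datum $U_\kappa$, and \eqref{system} reduces to
\begin{equation}\label{reduced}
\partial_tq+\partial_zq+\Div_x(q\,b_\kappa)=0 .
\end{equation}
By Lemma~\ref{flows}, the functions $q^j(t,z,\cdot)=\bar\rho\circ X^j_{z,z-t}$ converge in $L^1_{\rm loc}$. Their limit and its square both solve \eqref{reduced}. This gives a solution satisfying the entropy equality.

Suppose now that a Borel solution semigroup with finite speed $c_*$ is defined on a set containing $\mathcal U$. Let $q_\kappa(t)$ be the last component of $S_tU_\kappa$. With $\eta$ as in Section~\ref{proof}, define for $z>-1$
\[
\rho_\kappa(z,x)=\int\eta(t-z-1)\,q_\kappa(t,z,x)\,dt .
\]
Testing \eqref{reduced} with $\eta(t-z-1)\varphi(z,x)$ gives $\partial_z\rho_\kappa+\Div_x(\rho_\kappa b_\kappa)=0$. For $z<0$ the field $b_\kappa$ vanishes, so $q_\kappa=\bar\rho$ there. Hence $\rho_\kappa$ is a bounded weak solution of \eqref{TE}. Its pairings with test functions are Borel in $\kappa$, so $\kappa\mapsto\rho_\kappa$ has a Borel graph. We show that this family is adapted, which contradicts Proposition~\ref{meager}.

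Let $\kappa$ and $\kappa'$ differ only at $\nu$. Put $a=t_\nu$, $L=L_{|\nu|}$ and $h=L/(2c_*+2)$. At time $0$ the two solutions agree on $\{z<a\}$. Suppose they agree there at time $t$, and let $0\le\tau\le h$. By the semigroup property and finite speed, they agree at time $t+\tau$ on $\{z<a-c_*h\}$. The interval $[a-L,a]$ is idle, so \eqref{reduced} gives $q(t+\tau,z,x)=q(t,z-\tau,x)$ for $a-L+h<z<a$, for both solutions. The two regions cover $\{z<a\}$. By induction the solutions agree on $\{z<a\}$ at all times, and so $\rho_\kappa(t_\nu)=\rho_{\kappa'}(t_\nu)$.\qed

\subsection{Proof of Proposition~\ref{sharp}}
Let $S_n(b)$ be the solution for the field $b$ mollified in space at scale $1/n$. The maps $S_n$ are continuous, satisfy \eqref{causal}, and take values in a compact subset of $\Xcal$ on which $|\rho|\le\|\bar\rho\|_\infty$. Every limit point of $(S_n(b))_n$ is a weak solution. By linearity, the same holds for convex combinations of $S_n(b),S_{n+1}(b),\dots$ as $n\to\infty$.

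a) Take the limit of $S_n(b)$ along a fixed free ultrafilter. (Abstract results of this kind are known in the theory of differential games, see \cite{SC}.)

b) Divide $[0,T]$ into intervals of length at most $h$, and treat them in order. On each, consider the weak solutions with $|\rho|\le\|\bar\rho\|_\infty$ and with the initial value already determined. They form a nonempty, convex, weakly compact set, and we choose its unique element of least space-time $L^2$ norm. By compactness, this least norm is a lower semicontinuous function of the field and the initial value. The graph of the selection is thus defined by finitely many equalities between Borel functions. The solution on each interval depends only on the field up to the end of that interval.

c) Let $\mathbb P$ be the measure. The maps $S_n$ are bounded in the Hilbert space $L^2(\mathbb P;L^2((0,T)\times\T^d))$. By weak compactness and Mazur's lemma, suitable finite convex combinations of $S_n,S_{n+1},\dots$ converge in this space. A subsequence converges in $L^2((0,T)\times\T^d)$ for $\mathbb P$-almost every $b$. It is a causal scheme, and the set $\mathcal G$ from the proof of Corollary~\ref{schemes} is the graph of the required selection.\qed

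\end{document}
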